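\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic spreading of KPP fronts in shifting environments:\\ an elementary proof of the flux-limited formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam, Nadin and Yu determined the spreading speed of the Fisher-KPP equation with growth rate $g(x-c_1t)$, for every continuous positive $g$ with positive limits at $\pm\infty$. The speed is the free boundary of the flux-limited solution of a Hamilton-Jacobi equation, whose flux limiter is given by the generalized principal eigenvalue of $g$. We give a short self-contained proof of this theorem under the same hypotheses. The eigenvalue is used only to estimate the solution along the line $x=c_1t$. On either side of that line, comparison with elementary functions is enough. The flux-limited solution is explicit and convex, and we prove its uniqueness by using it as a test function.
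\end{abstract}

\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:kpp}
\begin{cases}
u_t-u_{xx}=u\,(g(x-c_1t)-u) &\text{for } t>0,\ x\in\R,\\
u(0,x)=u_0(x) &\text{for } x\in\R,
\end{cases}
\end{equation}
which describes a population whose habitat is translated at a speed $c_1\in\R$. Throughout, $g$ is continuous and positive, with finite limits
\[
r_-=g(-\infty)>0,\qquad r_+=g(+\infty)>0,
\]
and $u_0\in L^\infty(\R)$ is nonnegative, nontrivial and compactly supported.

When $g$ is constant, the population spreads at speed $2\sqrt g$ \cite{KPP,AW}. Shifting habitats were introduced in \cite{PL,BDNZ} as models of climate change, and they produce two further behaviors. The front may be locked to the habitat and move at speed $c_1$ \cite{HS,BF}. It may also fall behind and still be accelerated by a favorable region far ahead, which is called nonlocal pulling \cite{HS,GL}. Lam and Yu \cite{LY} computed the speed when $\sup g\le\max\{r_-,r_+\}$. Lam, Nadin and Yu \cite{LNY} removed this restriction, and showed that $g$ then enters only through $r_\pm$ and a generalized principal eigenvalue $\Lambda_1$. We refer to \cite{LWY} for a survey and to \cite{Jin} for an application to prey-predator systems.

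The proof in \cite{LNY} follows the method of Evans and Souganidis \cite{ES}. It takes half-relaxed limits of the rate function and shows that they satisfy a junction condition of Imbert and Monneau \cite{IM}. This requires critical slope lemmas, the decay rates of the principal eigenfunction, and a perturbation of $g$ when $\Lambda_1=\max\{r_-,r_+\}$. The junction condition is then converted into a Kirchhoff condition, for which a comparison principle is proved along the lines of Lions and Souganidis \cite{LS}.

A second method glues explicit functions into global sub- and supersolutions; see \cite{GL} and \cite[Chapter 6]{LL}. In this way Giletti, Girardin and Matano \cite{GGM} found the same speed, independently of \cite{LNY}, for step profiles with three values. They also indicated how to treat profiles that are constant near $\pm\infty$. Jin and Wang \cite{JW} recently used gluing for growth rates that lie between two time-periodic limits. For general $g$, the only earlier proof we know is the one in \cite{LNY}.

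Our contribution is an elementary proof of the main theorem of \cite{LNY}. It is closest to the second method and uses the same classical building blocks: exponentials, differences of two exponentials, and moving sine arches. As in \cite{GGM,LNY}, the eigenvalue problem is posed in the moving frame. However, we glue nothing. We first show that, for fixed $z$,
\begin{equation}\label{eq:line}
u(t,c_1t+z)=\exp\Big(t\min\big\{0,\Lambda_1-\tfrac{c_1^2}{4}\big\}+o(t)\Big).
\end{equation}
The upper bound comes from the definition of $\Lambda_1$, and the lower bound from one arch of a solution of an ordinary differential equation. We then use \eqref{eq:line} as a boundary condition on each side of the line $x=c_1t$, where $g$ is almost constant. (A related reduction to a growing domain is used by Lam and Wu \cite{LW} to study logarithmic corrections.) No information on eigenfunctions at infinity is needed, and the case $\Lambda_1=\max\{r_-,r_+\}$ requires no separate treatment. For the Hamilton-Jacobi equation, we use the standard observation that a sufficiently regular solution can serve as a test function, so that no general comparison theorem is needed.

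\subsection*{Organization of the paper}
Section \ref{sec:statements} recalls the two notions of viscosity solution and states the theorem. Section \ref{sec:explicit} writes down the candidate speed and solution. Section \ref{sec:prelim} contains one lower and one upper estimate for $u$, and Section \ref{sec:proof} proves the theorem. An elementary fact about $\Lambda_1$ is proved in Appendix \ref{sec:app}. The only results on \eqref{eq:kpp} that we take from the literature are its well-posedness and the parabolic comparison principle.

\section{Preliminaries and Statements of Results}\label{sec:statements}

As in \cite{HN,LNY}, set
\[
\overline c_*=\inf\Big\{c>0:\ \lim_{t\to\infty}\sup_{x>ct}u(t,x)=0\Big\},\qquad
\underline c_*=\sup\Big\{c>0:\ \liminf_{t\to\infty}\inf_{0<x<ct}u(t,x)>0\Big\}.
\]
Clearly $\underline c_*\le\overline c_*$. When the two are equal, their value $c_*$ is the (rightward) \emph{spreading speed}. The generalized principal eigenvalue \cite{BR} and the flux limiter are
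\begin{equation}\label{eq:Lambda}
\Lambda_1=\inf\{\Lambda\in\R:\ \phi''+g\phi\le\Lambda\phi\ \text{ for some positive }\phi\in C^2(\R)\},\qquad A=\Lambda_1-\frac{c_1^2}{4}.
\end{equation}
We have $\max\{r_-,r_+\}\le\Lambda_1<\infty$ by Proposition \ref{prop:eig} below. Define
\[
R(s)=\begin{cases}r_-&\text{if }s<c_1,\\ \Lambda_1&\text{if }s=c_1,\\ r_+&\text{if }s>c_1,\end{cases}
\qquad\quad H(s,p)=p^2-sp+R(s)\quad\text{for }s\ne c_1,
\]
and write $H(c_1\pm,p)=p^2-c_1p+r_\pm$ for the one-sided limits of $H$.

\subsection{Flux-limited solutions and solutions in the sense of Ishii}

The Hamilton-Jacobi problem of \cite{LNY} is
\begin{equation}\label{eq:hj}
\min\{\rho,\ \rho+H(s,\rho')\}=0\quad\text{for }s>0,\qquad \rho(0)=0,\qquad \lim_{s\to\infty}\frac{\rho(s)}{s}=+\infty.
\end{equation}
If $c_1>0$, the equation has to be given a meaning at $s=c_1$. The first way to do so, due to Imbert and Monneau \cite{IM}, uses the junction function
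\[
F_A(p_+,p_-)=\max\Big\{A,\ H\big(c_1+,\min\{p_+,\tfrac{c_1}2\}\big),\ H\big(c_1-,\max\{p_-,\tfrac{c_1}2\}\big)\Big\}.
\]
The second is due to Ishii \cite{Ishii}.

\begin{definition}\label{def:sol}
Let $\rho\ge0$ be continuous on $(0,\infty)$ and satisfy the boundary conditions in \eqref{eq:hj}. A \emph{test function} is a continuous function $\psi$ that is $C^1$ on each side of $c_1$, up to that point. For $s_0>0$, put
\[
Q=\begin{cases}H(s_0,\psi'(s_0))&\text{if }s_0\ne c_1,\\ F_A(\psi'(c_1+),\psi'(c_1-))&\text{if }s_0=c_1.\end{cases}
\]
We call $\rho$ an \emph{FL-solution} of \eqref{eq:hj} if, for all $\psi$ and $s_0$,
\begin{itemize}
\item[(i)] $\rho(s_0)+Q\le0$ whenever $\rho-\psi$ has a local maximum at $s_0$ and $\rho(s_0)>0$;
\item[(ii)] $\rho(s_0)+Q\ge0$ whenever $\rho-\psi$ has a local minimum at $s_0$.
\end{itemize}
An \emph{Ishii solution} is defined in the same way, except that $\psi$ is $C^1$ and that, for $s_0=c_1$, one takes $Q=\min_\pm H(c_1\pm,\psi'(c_1))$ in (i) and $Q=\max_\pm H(c_1\pm,\psi'(c_1))$ in (ii).
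\end{definition}

These are the notions used in \cite{LNY}. There a solution is required to be both upper and lower semicontinuous, that is, continuous. Only the values of $\psi$ near $s_0$ matter. Since $H(c_1\pm,p)=(p-\frac{c_1}2)^2+r_\pm-\frac{c_1^2}4$ and $r_\pm\le\Lambda_1$, we have
\begin{gather}
F_A(p_+,p_-)\ge A,\quad\text{with equality if }p_-\le\tfrac{c_1}2\le p_+,\label{eq:FA}\\
\max_\pm H(c_1\pm,p)=A+(p-\tfrac{c_1}2)^2\quad\text{if }\Lambda_1=\max\{r_-,r_+\}.\label{eq:Ish}
\end{gather}

\subsection{Main results}

Parts (a) and (b) of the next statement are \cite[Theorem 1]{LNY}, and part (c) is \cite[Theorem 3.2]{LNY}.

\begin{Theorem}[Lam, Nadin and Yu]\label{thm:main}
The solution of \eqref{eq:kpp} has a spreading speed $c_*$, and the following hold.
\begin{itemize}
\item[\rm(a)] Problem \eqref{eq:hj}, with $A=\Lambda_1-c_1^2/4$, has a unique FL-solution $\hat\rho_A$, and
\[
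c_*=\sup\{s\ge0:\ \hat\rho_A(s)=0\}.
\]
\item[\rm(b)] If $\Lambda_1=\max\{r_-,r_+\}$, then \eqref{eq:hj} has a unique Ishii solution $\hat\rho_{base}$, and
\[
c_*=\sup\{s\ge0:\ \hat\rho_{base}(s)=0\}.
\]
\item[\rm(c)] With $\mu_-=\frac{c_1}2-\sqrt{\Lambda_1-r_-}$,
\[
c_*=\begin{cases}
2\sqrt{r_+}&\text{if }c_1\le2\sqrt{r_+},\\
c_1&\text{if }2\sqrt{r_+}<c_1\le2\sqrt{\Lambda_1},\\
\mu_-+r_-/\mu_-&\text{if }2\sqrt{\Lambda_1}<c_1\le2(\sqrt{r_-}+\sqrt{\Lambda_1-r_-}),\\
2\sqrt{r_-}&\text{if }c_1>2(\sqrt{r_-}+\sqrt{\Lambda_1-r_-}).
\end{cases}
\]
\end{itemize}
\end{Theorem}

\begin{remark}
The proof in \cite{LNY} also yields the convergence of the rate function. We recover this in Subsection \ref{sec:rate}, which is not needed for Theorem \ref{thm:main}. We do not treat the separate extension in \cite{LNY} to several shifting speeds, for which a general comparison principle remains useful.
\end{remark}

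\section{Explicit Formulas}\label{sec:explicit}

We define a number $\sigma>0$ and a function $\hat\rho$, which will turn out to be the speed and the solution of \eqref{eq:hj}. The function is the one found in \cite[Section 3]{LNY}, with the four cases there grouped into two. For numbers $\mu_\pm$ specified below, let
\begin{equation}\label{eq:rhopm}
\rho_+(s)=\max_{p\ge\mu_+}\,(ps-p^2-r_+),\qquad \rho_-(s)=\max_{p\le\mu_-}\,(ps-p^2-r_-).
\end{equation}
Thus $\rho_\pm$ is the parabola $s^2/4-r_\pm$, replaced on one side of $s=2\mu_\pm$ by its tangent line. These functions are convex and $C^1$, and
\begin{equation}\label{eq:clairaut}
\rho_+'(s)=\max\{\tfrac s2,\mu_+\},\qquad \rho_-'(s)=\min\{\tfrac s2,\mu_-\},\qquad \rho_\pm-s\rho_\pm'+(\rho_\pm')^2+r_\pm=0.
\end{equation}

\medskip
\noindent\textbf{Slow case: $c_1<2\sqrt{\Lambda_1}$.} Let $\sigma=\max\{c_1,2\sqrt{r_+}\}$, and let $\mu_+\ge\sigma/2$ be the larger root of $p^2-\sigma p+r_+$. Then $\rho_+(\sigma)=0$. We set
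\[
\hat\rho=0\ \text{ on }[0,\sigma],\qquad \hat\rho=\rho_+\ \text{ on }[\sigma,\infty).
\]

\noindent\textbf{Fast case: $c_1\ge2\sqrt{\Lambda_1}$.} Let
\[
\mu_\pm=\frac{c_1}2\pm\sqrt{\Lambda_1-r_\pm},\qquad \mu=\min\{\mu_-,\sqrt{r_-}\},\qquad \sigma=\mu+\frac{r_-}{\mu}.
\]
Then
\begin{equation}\label{eq:fast}
0<\mu\le\mu_-\le\tfrac{c_1}2\le\mu_+,\qquad H(c_1\pm,\mu_\pm)=A\le0.
\end{equation}
By \eqref{eq:clairaut}, we have $\rho_-'(\sigma)=\mu$, $\rho_-(\sigma)=0$ and $\rho_\pm(c_1)=-A$. Since $\rho_-$ is strictly increasing on $[0,\infty)$, it follows that $\sigma\le c_1$, with equality exactly when $A=0$. We set
\[
\hat\rho=0\ \text{ on }[0,\sigma],\qquad \hat\rho=\rho_-\ \text{ on }[\sigma,c_1],\qquad \hat\rho=\rho_+\ \text{ on }[c_1,\infty).
\]

In both cases $\sigma$ is the number displayed in Theorem \ref{thm:main}(c). The function $\hat\rho$ is continuous and convex, vanishes exactly on $[0,\sigma]$, and equals $s^2/4-r_+$ for large $s$.

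\begin{lemma}\label{lem:rho}
\begin{itemize}
\item[\rm(a)] If $s>0$, $s\ne c_1$ and $\hat\rho'(s-)\le p\le\hat\rho'(s+)$, then $\hat\rho(s)+H(s,p)\ge0$. If also $s>\sigma$, then $\hat\rho$ is $C^1$ near $s$ and equality holds.
\item[\rm(b)] If $c_1>0$, then $\hat\rho(c_1)=\max\{0,-A\}$. If this value is positive, then $\hat\rho'(c_1-)\le\frac{c_1}2\le\hat\rho'(c_1+)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s>\sigma$, (a) is \eqref{eq:clairaut}. For $s<\sigma$ we have $p=0$ and $H(s,0)>0$. If $s=\sigma\ne c_1$, then $\hat\rho'(\sigma+)$ equals $\sqrt{r_+}$ in the slow case and $\mu$ in the fast case. This slope is a zero of $H(\sigma,\cdot)$ and is at most $\sigma/2$. As $H(\sigma,\cdot)$ decreases on $(-\infty,\sigma/2]$, we get $H(\sigma,p)\ge0$.

For (b), in the slow case $A>0$ and $c_1\le\sigma$. In the fast case $\hat\rho(c_1)=-A\ge0$, and if $A<0$ then $\hat\rho'(c_1\pm)=\mu_\pm$.
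\end{proof}

\section{Preliminary Results}\label{sec:prelim}

\subsection{The eigenvalue problem}

By an \emph{arch} on a compact interval $[a,b]$ we mean a function in $C^2([a,b])$ that is positive in $(a,b)$ and vanishes at $a$ and $b$. The following facts are classical (see \cite{BR} for a much more general setting). A proof is included in Appendix \ref{sec:app}.

\begin{proposition}\label{prop:eig}
\begin{itemize}
\item[\rm(a)] $\max\{r_-,r_+\}\le\Lambda_1\le\sup g$.
\item[\rm(b)] For every $\lambda<\Lambda_1$, the equation $\phi''+g\phi=\lambda\phi$ is solved by an arch on some interval.
\end{itemize}
\end{proposition}

\subsection{Two estimates}

We recall the standard parabolic theory that we use (see, e.g., \cite{Lieberman}). Problem \eqref{eq:kpp} has a unique bounded solution. For $t>0$ it is a continuous strong solution, and $0<u\le M:=\max\{\|u_0\|_\infty,\sup g\}$. Consider a region $\{t>t_0,\ \alpha(t)<x<\beta(t)\}$, where each of $\alpha,\beta$ is affine or infinite. A bounded nonnegative subsolution that lies below $u$ on the parabolic boundary lies below $u$ in the region. Likewise, a nonnegative supersolution that lies above $u$ on the parabolic boundary lies above $u$ in the region.

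Both estimates rest on the following identity. If $y=x-ct$ and $v=e^{\gamma t-cy/2}\phi(y)$, then
\begin{equation}\label{eq:id}
v_t-v_{xx}=e^{\gamma t-cy/2}\Big[\Big(\gamma+\frac{c^2}4\Big)\phi-\phi''\Big].
\end{equation}

\begin{lemma}[Lower bound on lines]\label{lem:lower}
Let $c,z\in\R$, and let $\gamma\le0$ satisfy $\gamma<R(c)-c^2/4$. Then there is $\delta>0$ such that
\[
u(t,ct+z)\ge\delta e^{\gamma t}\qquad\text{for all }t\ge1.
\]
\end{lemma}

\begin{proof}
Fix $\lambda$ with $\gamma+c^2/4<\lambda<R(c)$. There is an arch $\phi$ on some $[a,b]$ such that
\[
\phi''(y)+g\big(y+(c-c_1)t\big)\phi(y)\ge\lambda\phi(y)\qquad\text{for }a\le y\le b,\ t\ge0.
\]
For $c=c_1$ this is Proposition \ref{prop:eig}(b). For $c\ne c_1$, take $\phi(y)=\sin k(y-a)$ and $b=a+\pi/k$, where $k>0$ and $\lambda+k^2<R(c)$. Place $[a,b]$ far enough to the right if $c>c_1$, and far enough to the left if $c<c_1$.

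Let $v=\eta e^{\gamma t-cy/2}\phi(y)$ in the strip $a\le y=x-ct\le b$, $t\ge1$. Since $\gamma\le0$, we can choose $\eta>0$ so small that $v\le\lambda-\gamma-c^2/4$ in the strip and $v\le u$ at $t=1$. By \eqref{eq:id},
\[
v_t-v_{xx}\le\big(g(x-c_1t)-(\lambda-\gamma-c^2/4)\big)v\le(g(x-c_1t)-v)v.
\]
As $v$ vanishes on the sides of the strip, $u\ge v$ in the strip.

It remains to reach the given line. Since $u_t-u_{xx}\ge-Mu$, the heat kernel gives, for $t\ge1$,
\[
u\big(t+1,c(t+1)+z\big)\ge\frac{\eta e^{\gamma t-M}}{\sqrt{4\pi}}\int_a^b e^{-(c+z-y)^2/4}\,e^{-cy/2}\phi(y)\,dy.
\]
The integral is a positive constant, so the claim holds for $t\ge2$. For $1\le t\le2$ it follows from the positivity and continuity of $u$.
\end{proof}

\begin{lemma}[Upper bound on each side]\label{lem:upper}
Fix a sign $\pm$, and let $p\in\R$ satisfy $H(c_1\pm,p)\ge\min\{0,A\}$. For every $\ep>0$ there is $C>0$ such that
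\[
u(t,x)\le Ce^{-px+(p^2+r_\pm+\ep)t}\qquad\text{for }t>0,\ \pm(x-c_1t)\ge0.
\]
\end{lemma}

\begin{proof}
Let $y=x-c_1t$. The exponential in the statement is $E=e^{-py+(H(c_1\pm,p)+\ep)t}$. Choose $L$ such that $u_0$ is supported in $(-L,L)$ and $g(y)\le r_\pm+\ep$ for $\pm y\ge L$.

By \eqref{eq:Lambda}, there is $\phi>0$ with $\phi''+g\phi\le(\Lambda_1+\ep)\phi$ on $\R$. By \eqref{eq:id}, the function $Ke^{(A+\ep)t-c_1y/2}\phi(y)$ is a supersolution on the whole line, and it lies above $u_0$ at $t=0$ if $K$ is large. Together with $u\le M$, this gives
\[
u\le C'e^{(\min\{0,A\}+\ep)t}\le CE\qquad\text{for }|y|\le L.
\]
In the region $\pm y>L$, the function $CE$ is a supersolution because $E_t-E_{xx}=(r_\pm+\ep)E$, and $u$ vanishes initially. Hence $u\le CE$ there as well.
\end{proof}

The last display and Lemma \ref{lem:lower} with $c=c_1$ prove \eqref{eq:line}.

\section{Proof of Main Results}\label{sec:proof}

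\subsection{The spreading speed}

\begin{proposition}\label{prop:speed}
$\overline c_*=\underline c_*=\sigma$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $\overline c_*\le\sigma$.} It suffices to find $p>0$ such that, for every $\ep>0$ and some $C=C(\ep)$,
\begin{equation}\label{eq:up}
u(t,x)\le Ce^{-p(x-\sigma t)+\ep t}\qquad\text{for }x\ge\sigma t.
\end{equation}
In the slow case, $\mu_+^2+r_+=\sigma\mu_+$ and $H(c_1+,\mu_+)=(\sigma-c_1)\mu_+\ge0$. So Lemma \ref{lem:upper} gives \eqref{eq:up} with $p=\mu_+$.

In the fast case, $\mu^2+r_-=\sigma\mu$, and \eqref{eq:fast} gives $A\le H(c_1-,\mu)=-\mu(c_1-\sigma)$. So Lemma \ref{lem:upper} gives \eqref{eq:up} with $p=\mu$ for $x\le c_1t$. For $x\ge c_1t$, the same lemma applied to $\mu_+\ge\mu$ gives
\[
u\le Ce^{(A+\ep)t-\mu_+(x-c_1t)}\le Ce^{-\mu(x-\sigma t)+\ep t}.
\]

\medskip
\noindent\textbf{Step 2: persistence along a line.} We claim that there are speeds $c\in(0,\sigma]$, as close to $\sigma$ as we wish, such that
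\begin{equation}\label{eq:persist}
\liminf_{t\to\infty}u(t,ct+z)>0\qquad\text{for some }z\in\R.
\end{equation}
By Lemma \ref{lem:lower} with $\gamma=0$, this holds whenever $c^2/4<R(c)$. That settles three situations:
\begin{itemize}
\item if $c_1<2\sqrt{r_+}$, take $c$ slightly less than $\sigma=2\sqrt{r_+}$;
\item if $2\sqrt{r_+}\le c_1<2\sqrt{\Lambda_1}$, take $c=\sigma=c_1$;
\item in the fast case with $\mu=\sqrt{r_-}$, take $c$ slightly less than $\sigma=2\sqrt{r_-}\le c_1$.
\end{itemize}
There remains the fast case with $\mu=\mu_-<\sqrt{r_-}$. For small $\ep>0$, put
\[
\nu=\frac{r_--2\ep}{\mu}>\mu,\qquad c=\mu+\nu=\sigma-\frac{2\ep}\mu<c_1,
\]
and choose $L$ with $g\ge r_--\ep$ on $(-\infty,-L]$. In the sector $D=\{t>1,\ ct-L<x<c_1t-L\}$, consider
\begin{equation}\label{eq:sub}
v=\delta\,(e^{-\mu\xi}-e^{-\nu\xi}),\qquad \xi=x-ct+L,\qquad 0<\delta\le\ep.
\end{equation}
We have $0\le v\le\ep$ and $v_t-v_{xx}=\mu\nu v=(r_--2\ep)v$, so $v$ is a subsolution in $D$. It vanishes on the left side of $D$. On the right side, since $H(c_1-,\mu)=A$,
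\[
v\le\delta e^{-\mu(c_1-c)t}=\delta e^{(A-2\ep)t}.
\]
For small $\delta$, Lemma \ref{lem:lower}, with speed $c_1$ and $\gamma=A-2\ep<0$, shows that $v\le u$ on this side. For small $\delta$ we also have $v\le u$ on the compact base of $D$. Hence $u\ge v$ in $D$, and taking $\xi=1$ gives \eqref{eq:persist}.

\medskip
\noindent\textbf{Step 3: $\underline c_*\ge\sigma$.} Let $c>0$ and $z$ satisfy \eqref{eq:persist}. Since $R(0)>0$, Lemma \ref{lem:lower} gives $\inf_{t\ge1}u(t,0)>0$. So for large $t_0$, there is a constant $\delta\in(0,\inf g]$ such that $u\ge\delta$ on the parabolic boundary of $\{t>t_0,\ 0<x<ct+z\}$. This constant is a subsolution, so $u\ge\delta$ in the whole region. Therefore $\underline c_*\ge c$, and Step 2 completes the proof.
\end{proof}

\subsection{The Hamilton-Jacobi equation}

\begin{proposition}\label{prop:hj}
The function $\hat\rho$ is the unique FL-solution of \eqref{eq:hj}. If $\Lambda_1=\max\{r_-,r_+\}$, it is also the unique Ishii solution.
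\end{proposition}

\begin{proof}
We treat both notions together, assuming $\Lambda_1=\max\{r_-,r_+\}$ whenever we speak of Ishii solutions.

\medskip
\noindent\textbf{Step 1: $\hat\rho$ is a solution.} The boundary conditions hold. At points $s_0\ne c_1$, conditions (i) and (ii) of Definition \ref{def:sol} follow from Lemma \ref{lem:rho}(a). Let $s_0=c_1$. In (ii) we have $Q\ge A\ge-\hat\rho(c_1)$, by \eqref{eq:FA}, \eqref{eq:Ish} and Lemma \ref{lem:rho}(b). In (i) we have $\hat\rho(c_1)>0$, so $\hat\rho(c_1)=-A$ and
\[
\psi'(c_1-)\le\hat\rho'(c_1-)\le\tfrac{c_1}2\le\hat\rho'(c_1+)\le\psi'(c_1+).
\]
If $\psi$ is $C^1$, this forces $\psi'(c_1)=c_1/2$. In either setting, \eqref{eq:FA} or \eqref{eq:Ish} gives $Q\le A$, as required.

\medskip
From now on, $\rho$ is an arbitrary solution in either sense.

\medskip
\noindent\textbf{Step 2: an upper bound.} We claim that
\begin{equation}\label{eq:apriori}
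\rho(s)\le\max\{0,\ s^2/4-R(s)\}\qquad\text{for }s>0,\ s\ne c_1.
\end{equation}
Suppose that $\rho(s_0)>0$ and $s_0\ne c_1$. For large $n$, the function $\rho(s)-n(s-s_0)^2$ has local maximum points $s_n\to s_0$. Since $H(s,p)\ge R(s)-s^2/4$ for all $p$, condition (i) gives $\rho(s_n)\le s_n^2/4-R(s_n)$. Letting $n\to\infty$ proves \eqref{eq:apriori}.

\medskip
\noindent\textbf{Step 3: $\rho\le\hat\rho$.} By \eqref{eq:apriori}, this holds for small $s$ and for large $s$. If it fails somewhere, then $\rho-\hat\rho$ attains a positive maximum at some $s_0>0$. In particular $\rho(s_0)>0$.

Suppose first that $s_0=c_1$. For an FL-solution, $\hat\rho$ is an admissible test function near $c_1$, so (i) and \eqref{eq:FA} give $\rho(c_1)\le-A$. For an Ishii solution, letting $s\to c_1\pm$ in \eqref{eq:apriori} gives $\rho(c_1)\le\max\{0,-A\}$. Either way $\rho(c_1)\le\hat\rho(c_1)$, a contradiction.

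Suppose next that $s_0\ne c_1$. As $\hat\rho$ has a corner at $\sigma$, we test with the $C^1$ functions
\[
\psi_h(s)=\frac1h\int_s^{s+h}\hat\rho(\tau)\,d\tau+(s-s_0)^2,\qquad h\to0^+.
\]
The function $\rho-\psi_h$ converges locally uniformly to $\rho-\hat\rho-(s-s_0)^2$, which has a strict maximum at $s_0$. Hence it has local maximum points $s_h\to s_0$. By convexity of $\hat\rho$, a subsequence of $\psi_h'(s_h)$ converges to some $p\in[\hat\rho'(s_0-),\hat\rho'(s_0+)]$. Condition (i) and Lemma \ref{lem:rho}(a) now give
\[
\rho(s_0)\le-H(s_0,p)\le\hat\rho(s_0),
\]
again a contradiction.

\medskip
\noindent\textbf{Step 4: $\rho\ge\hat\rho$.} For large $k$, let $\rho_k$ equal $\hat\rho$ on $[0,k]$ and the tangent line $ks/2-k^2/4-r_+$ on $[k,\infty)$. On $(\sigma,\infty)\setminus\{c_1\}$, the function $\rho_k$ is $C^1$ and solves $\rho_k+H(s,\rho_k')=0$. The difference $\rho-\rho_k$ is nonnegative on $(0,\sigma]$, and it tends to $+\infty$ as $s\to\infty$ because $\rho$ is superlinear. So if it is negative somewhere, it attains a negative minimum at some $s_0>\sigma$.

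If $s_0\ne c_1$, condition (ii) gives $\rho(s_0)\ge-H(s_0,\rho_k'(s_0))=\rho_k(s_0)$, a contradiction. If $s_0=c_1$, then $\hat\rho(c_1)>0$. By convexity and Lemma \ref{lem:rho}(b), for $s$ near $c_1$,
\[
\rho(s)-\rho(c_1)\ge\hat\rho(s)-\hat\rho(c_1)\ge\tfrac{c_1}2(s-c_1).
\]
Thus (ii) applies to $\psi(s)=c_1s/2$, for which $Q=A$ by \eqref{eq:FA} or \eqref{eq:Ish}. This gives $\rho(c_1)\ge-A=\rho_k(c_1)$, a contradiction. Hence $\rho\ge\rho_k$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:speed} shows that $c_*$ exists and equals $\sigma$, which is (c). Since $\hat\rho$ vanishes exactly on $[0,\sigma]$, Proposition \ref{prop:hj} gives (a) and (b).
\end{proof}

\subsection{Convergence of the rate function}\label{sec:rate}

The same estimates show that $\hat\rho$ is the exponential decay rate of $u$ along rays, as was proved in \cite{LNY}.

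\begin{proposition}
As $t\to\infty$, $-t^{-1}\log u(t,st)\to\hat\rho(s)$ locally uniformly in $s\ge0$.
\end{proposition}

\begin{proof}
Let $t_n\to\infty$ and $0\le s_n\to s_0$, and put $w_n=-t_n^{-1}\log u(t_n,s_nt_n)$. We must show that $w_n\to\hat\rho(s_0)$. Lemma \ref{lem:upper} applies with the sign $+$ to every $p\ge\mu_+$ and, in the fast case, with the sign $-$ to every $p\le\mu_-$. Together with \eqref{eq:rhopm} and $u\le M$, this gives $\liminf w_n\ge\hat\rho(s_0)$.

For the converse, we first show that, for each fixed $s>0$,
\begin{equation}\label{eq:ray}
\liminf_{t\to\infty}t^{-1}\log u(t,st)\ge-\hat\rho(s).
\end{equation}
For $s<\sigma$, this follows from Proposition \ref{prop:speed}. It follows from Lemma \ref{lem:lower} whenever
\begin{equation}\label{eq:contact}
\hat\rho(s)=\max\{0,\ s^2/4-R(s)\}.
\end{equation}
In the fast case with $\mu_-<\sqrt{r_-}$ and $\sigma\le s<c_1$, it follows from the subsolution \eqref{eq:sub}, because $\hat\rho(s)=\mu(s-\sigma)$. Every other $s$ is interior to an interval $J$ with endpoints $c_1$ and $2\mu_\pm$, such that $\hat\rho(s)=\mu_\pm s-\mu_\pm^2-r_\pm$ on $J$ and \eqref{eq:contact} holds at both endpoints. Given $\ep>0$, choose $L$ with $g(y)\ge r_\pm-\ep$ for $\pm y\ge L$. In the sector $\{t>1,\ (x\mp L)/t\in J\}$, the function
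\[
v=\delta\exp\big(-\mu_\pm(x\mp L)+(\mu_\pm^2+r_\pm-2\ep)t\big)
\]
is at most $\delta$ and satisfies $v_t-v_{xx}=(r_\pm-2\ep)v$. For small $\delta$ it is therefore a subsolution, and by Lemma \ref{lem:lower} it lies below $u$ on the parabolic boundary. So $u\ge v$ in the sector, and \eqref{eq:ray} follows.

Finally, let $s>s_0$ and $\ep>0$. For small $\delta$, the function $\delta e^{-(\hat\rho(s)+\ep)t}$ is a subsolution. By \eqref{eq:ray} and $\inf_{t\ge1}u(t,0)>0$, it lies below $u$ on the parabolic boundary of $\{t>1,\ 0<x<st\}$, hence in this region. Thus $\limsup w_n\le\hat\rho(s)+\ep$. We let $s\to s_0$ and $\ep\to0$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:eig}}\label{sec:app}

\begin{proof}
(a) Taking $\phi=1$ gives $\Lambda_1\le\sup g$. Suppose that $\phi>0$ and $\phi''+g\phi\le\Lambda\phi$ with $\Lambda<\max\{r_-,r_+\}$. For small $k>0$, there is an interval $[a,a+\pi/k]$ on which $g\ge\Lambda+k^2$, and hence $\phi''+k^2\phi\le0$. This contradicts
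\[
\int_a^{a+\pi/k}(\phi''+k^2\phi)\sin k(y-a)\,dy=k\big(\phi(a)+\phi(a+\pi/k)\big)>0.
\]

(b) For $n\ge1$, let $\phi_n$ solve $\phi''+g\phi=\lambda\phi$ on $\R$ with $\phi_n(-n)=0$ and $\phi_n'(-n)>0$, normalized by $\phi_n(0)^2+\phi_n'(0)^2=1$. If some $\phi_n$ vanishes again to the right of $-n$, we have found an arch. Otherwise $\phi_n>0$ on $(-n,\infty)$ for every $n$. Along a subsequence the Cauchy data at $0$ converge, so $\phi_n$ converges locally uniformly to a nontrivial solution $\phi\ge0$ on $\R$. A zero of $\phi$ would be a double zero, which is impossible, so $\phi>0$. Then \eqref{eq:Lambda} gives $\Lambda_1\le\lambda$, a contradiction.
\end{proof}

\end{document}
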